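\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{conj}{Conjecture}[section]
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bF}{\mathbb F_2}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\rKh}{\widetilde{\mathit{Kh}}}
\newcommand{\HF}{\widehat{\mathit{HF}}}

\title{\large\bf COUNTING KNOTS WITH FEW NEGATIVE CROSSINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract.} We show that, for every fixed $k$, the number of knots of
genus $g$ and crossing number $n$ having a diagram with at most $k$ negative
crossings is $O(n^{6g-4})$. This exponent is optimal. For almost positive
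knots, whose number was shown by Stoimenow to grow polynomially, we find the
optimal exponent to be $6g-5$. The main step is an estimate of the crossing
number by Khovanov homology, which is exact up to an additive constant.
It also proves the stable crossing number conjecture of Baker and Motegi
for wrapping number two.
\end{quote}

\section{Introduction}

When a class of knots is specified by a kind of diagram, it is usually much
easier to count the diagrams than the knots. One reason is that a diagram
of the prescribed kind may have many more crossings than the knot requires.
We deal with this difficulty for diagrams with a bounded number of negative
crossings.

\begin{defi}
Let $\cP_k$ be the class of knots having a diagram with at most $k$ negative
crossings. The knots in $\cP_0$ are called \emph{positive}, those in
$\cP_1\setminus\cP_0$ \emph{almost positive}, and those in
$\cP_k\setminus\cP_{k-1}$ \emph{$k$-almost positive}.
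\end{defi}

We write $c(K)$, $g(K)$, $g_4(K)$ and $u(K)$ for the crossing number, genus,
smooth slice genus and unknotting number of $K$.

Stoimenow \cite[theorem 1.1]{apos} proved that the number of almost positive
knots of genus $g$ and crossing number $n$ is $O(n^{p_g})$ for some $p_g$,
and likewise for given unknotting number. His argument uses the positivity
of the Casson invariant, which fails in $\cP_2$. It bounds $c(K)$ below by
a multiple of the square root of the number of crossings in an almost
positive diagram, and so it doubles the degree coming from the diagram
count. For positive knots there is a linear estimate \cite{cross}, and by
the work of Stoimenow and Vdovina \cite{SV} the exact exponent is $6g-4$
(see also \cite[\S6]{book}). We know of no earlier determination of the
exponent for $k=1$, and of no polynomial bound for general $k$.

Our aim is to supply both. First, the bound for positive knots survives the
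admission of any fixed number of negative crossings.

\begin{theo}\label{tk}
For all $g\ge1$ and $k\ge0$ we have, as $n\to\infty$,
\[
\#\{\,K\in\cP_k\,:\,g(K)=g,\ c(K)=n\,\}\,=\,O(n^{6g-4})\,.
\]
If `$g(K)=g$' is replaced by `$g_4(K)\le g$' or `$u(K)\le g$', the number is
$O(n^{6(g+k)-4})$.
\end{theo}

As $\cP_0\subset\cP_k$, the exponent $6g-4$ cannot be lowered. Every knot
lies in some $\cP_k$, but the implied constant must depend on $k$: Whitehead
doubles show that the knots of genus one alone grow exponentially.

For almost positive knots the exponent drops by exactly one. (There are no
such knots of genus one \cite{gen2}.)

\begin{theo}\label{ta}
Let $g\ge2$. Then
\[
\#\{\,K\,:\,K\text{ almost positive},\ g(K)=g,\ c(K)=n\,\}\,=\,O(n^{6g-5})\,.
\]
For some $\varepsilon_g>0$ and all large $n$ there are at least
$\varepsilon_gn^{6g-4}$ almost positive knots of genus $g$ with $c(K)\le n$.
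Thus the least possible value of $p_g$ is $6g-5$.
\end{theo}

Both results depend on replacing the square root estimate by an additive one.

\begin{theo}\label{tc}
For all $g$ and $k$ there is a number $d_{g,k}$ such that every $K\in\cP_k$
of genus $g$ has a diagram with at most $k$ negative crossings and at most
$c(K)+d_{g,k}$ crossings in all.
\end{theo}

In \S\ref{Sser} we arrange the diagrams into finitely many twist series,
following \cite{gen1}. In \S\ref{Scr} we estimate the crossing number on such
a series and prove theorem \ref{tc}. The estimate builds on the detection of
split links by Khovanov homology, due to Lipshitz and Sarkar \cite{LS} after
Hedden and Ni \cite{HN}. For a single twist region, the behaviour of Khovanov
homology was studied in connection with cosmetic crossings by Wang
\cite{Wang}, from whom we borrow the idea of using ribbon concordances, and
by Kotelskiy, Lidman, Moore, Watson and Zibrowius \cite{KLMWZ}. What we need
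is that the contributions of many twist regions add up. The case of one
region has the following consequence.

\begin{corr}\label{cBM}
Let $K_n$ arise from a knot $K$ by $n$ full twists along an unknotted circle
about which $K$ has wrapping number two. Then $c(K_n)=2|n|+O(1)$.
\end{corr}

This proves the stable crossing number conjecture of Baker and Motegi
\cite{BM} for wrapping number two. They established it for winding number
two, and for winding number zero under an extra hypothesis excluding
cancellations in the HOMFLY polynomial.

In \S\ref{Sgen} we bound the number of parameters of a series by the genus
of its knots, and prove theorem \ref{tk}. The two halves of theorem \ref{ta}
are proved in \S\ref{Sap} and \S\ref{SJ}.

\section{Twist series\label{Sser}}

A diagram $D$ with $c(D)$ crossings and $s(D)$ Seifert circles has genus
$g(D)=(c(D)-s(D)+1)/2$. If it represents $K$ and has at most $k$ negative
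crossings, the slice Bennequin inequality \cite{Ru} gives
\begin{equation}\label{ben}
g(K)\le g(D)\le g_4(K)+k\,.
\end{equation}

The \emph{Seifert graph} has a vertex for each Seifert circle and an edge
for each crossing. A crossing is nugatory exactly if its edge is a bridge,
and $D$ is \emph{reduced} if it has no such crossing. Hence
\begin{equation}\label{side}
\text{in a reduced diagram no side of a Seifert circle carries exactly one
crossing.}
\end{equation}
A Seifert circle is \emph{separating} if both its sides carry crossings, and
$D$ is \emph{special} if there is no such circle. A non-separating circle has
a side whose interior is disjoint from the other circles and crossings.

Let $G$ be a connected graph of Euler characteristic $1-2g<0$ without
vertices of valence one. We denote by $\bar G$ the result of suppressing its
vertices of valence two. The number of edges of $\bar G$ is
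\begin{equation}\label{edges}
6g-3-\sum_{v\in\bar G}(\deg v-3)\,.
\end{equation}

A \emph{row} is a sequence of consecutive crossings on two oppositely
oriented strands twisting about each other.

\begin{defi}
Let $D$ be a diagram of a knot $K$, with $m\ge0$ marked positive crossings.
For $N=(N_1,\dots,N_m)$ with integers $N_i\ge0$, let $D_N$ be obtained by
replacing the $i$-th marked crossing by a row of $2N_i+1$ positive crossings.
Let $K_N$ be its knot and $|N|=\sum N_i$. The family $\cS=\{D_N\}$ is called
a \emph{series}. A \emph{subseries} is obtained by fixing some (possibly
none) of the $N_i$ and forgetting their marks. The \emph{$b$-tail} of $\cS$
is the set of knots $K_N$ with all $N_i\ge b$.
\end{defi}

The genus of the diagram, the number of its negative crossings, and being
reduced or special are all constant on a series, and $c(D_N)=c(D)+2|N|$.

Let $C_i$ be the crossing circle at the $i$-th mark. These circles bound
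disjoint discs $\Delta_i$, each meeting $K$ in two points of opposite sign,
and $K_N$ arises from $K$ by $N_i$ full twists along $\Delta_i$, all of the
same handedness. Put $C=C_1\cup\dots\cup C_m$. The links $K_N\cup C$ have
homeomorphic exteriors.

\begin{defi}
A series is \emph{non-split} if the link $K\cup C$ is so. It has \emph{rank
at most $r$} if its marks can be divided into at most $r$ blocks such that
$K_N$ depends only on the sums of the $N_i$ over the blocks.
\end{defi}

A bound on the rank passes to subseries. The next lemma is a version of
\cite[theorem 3.1]{gen1}.

\begin{lem}\label{lfin}
For given $g\ge1$ and $k$, the reduced diagrams of genus $g$ knots with at
most $k$ negative crossings lie in finitely many series.
\end{lem}

\begin{proof}
Let $G$ be the Seifert graph of such a diagram. By \eqref{ben} and
\eqref{edges}, $\bar G$ has at most $6(g+k)-3$ edges. By \eqref{side} a
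Seifert circle of valence two bounds a bigon, so each of these edges is a row.
The negative crossings cut the rows into boundedly many positive rows.
Shorten each of these, two crossings at a time, to length one or two, and
mark one of its crossings. The resulting diagram has boundedly many crossings.
\end{proof}

\begin{lem}\label{ltail}
Assign to each non-split series $\cS'$ an arbitrary number $b(\cS')$. Then
the set of knots of any series is a finite union of $b(\cS')$-tails of
non-split subseries $\cS'$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. If $\cS$ is split,
some of the $C_i$ lie in a ball missing the other components of $K\cup C$.
Twisting along them is a Dehn surgery which replaces this ball by a ball.
Thus we may set the corresponding $N_i$ to zero without losing any knot.
If $\cS$ is non-split, a knot outside its $b(\cS)$-tail belongs to one of the
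finitely many subseries in which one $N_i$ is fixed at a value below $b(\cS)$.
\end{proof}

\section{The crossing number\label{Scr}}

\begin{prop}\label{pcr}
There is a constant $\kappa$ with the following property. Let $\{D_N\}$ be a
non-split series with $m$ marks and $k$ negative crossings. If
$2N_i>c(D)+m\kappa$ for all $i$, then
\[
c(K_N)\,\ge\,2|N|-m\kappa-k\,.
\]
\end{prop}

The plan is to add to $K_N$ one component near each $C_i$, to find Khovanov
homology of the resulting link in high degree, and then to remove the added
components again. We first collect the tools.

Khovanov homology $\Kh$ is taken over $\bF$. The $0$-smoothing of a positive
crossing is the oriented one. The \emph{height} of a state is its number of
$1$-smoothings, and $\tau(D)\le c(D)$ denotes the greatest height in which
the complex of a link diagram $D$ has non-zero homology. If $D$ has $k$
negative crossings, then $\tau(D)-k$ is a link invariant. In particular
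$\tau$ is unchanged by removing a positive kink, and for a diagram of $K$
\begin{equation}\label{tau}
\tau(D)-k\le c(K)\,.
\end{equation}
Removing a circle without crossings does not change $\tau$ either. If $D'$
runs over all smoothings of a given set of $l$ crossings of $D$, the skein
exact sequences give
\begin{equation}\label{skein}
\tau(D)\le l+\max_{D'}\tau(D')\,.
\end{equation}

A link cobordism induces a map on $\Kh$, which depends only on its isotopy
class rel boundary. For a movie taking place in a disc of the projection
plane, the chain map is defined locally, and so it respects the smoothings
of the crossings outside the disc \cite{Ja,BN}. If $R$ is a ribbon concordance
(having only births and saddles) and $\bar R$ is its reverse, then by a
theorem of Levine and Zemke \cite{LZ}
\begin{equation}\label{rib}
\Kh(\bar R)\circ\Kh(R)=\mathrm{id}\,.
\end{equation}

For a link with a base point we have the reduced homology $\rKh$. We then
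consider only \emph{based} cobordisms, which are products near the base point.
The natural map $\rKh\to\Kh$ is injective \cite{Sh}. Multiplication by the
variable of $\bF[x]/(x^2)$ at a point of the $i$-th component defines an
operator $X_i$ on $\rKh$, independent of the point \cite{HN}. These operators
commute with each other and with concordance maps, and $X_i^2=0$.

The following lemma is a variant of the main result of \cite{LS}, and has
the same source in Floer homology.

\begin{lem}\label{lHF}
Let $L$ be a non-split based link, and let $X$ be a sum of some of the $X_i$.
Let $h$ be a sum of maps induced by based cobordisms from $L$ to $L$. Then
$hX+Xh$ is not invertible on $\rKh(L)$.
\end{lem}

\begin{proof}
Let $Y$ be the double branched cover of the mirror image of $L$. Ozsv\'ath
and Szab\'o \cite{OS} constructed a spectral sequence from $E_2=\rKh(L)$ to
$\HF(Y)$. From $E_2$ on it is independent of the auxiliary choices, and
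Baldwin, Hedden and Lobb \cite{BHL} proved that every based cobordism map on
$E_2$ extends to a morphism of spectral sequences. Hedden and Ni \cite{HN}
proved that $X_i$ also extends, and that on $E_\infty$ it is induced by the
action on $\HF(Y)$ of a class in $H_1(Y)$ (the lift of an arc from the base
point to the $i$-th component). So $X$ is induced on $E_\infty$ by the action
$A_\zeta$ of some $\zeta\in H_1(Y)$. Both $X$ and $A_\zeta$ have square zero.

Assume that $hX+Xh$ is invertible on $E_2$. Then it is so on $E_\infty$, where
it is a null-homotopic automorphism of the complex $(E_\infty,X)$. This
complex is therefore acyclic. It is the associated graded complex of
$(\HF(Y),A_\zeta)$, which is thus acyclic too.

Now the differential of the Floer complex with coefficients in
$\bF[t^{\pm1}]$, twisted by $\zeta$, equals $\partial+(t-1)a_\zeta$ modulo
$(t-1)^2$. Here $\partial$ is the untwisted differential and $a_\zeta$ is the
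chain map inducing $A_\zeta$; see \cite[\S3]{LS}. The Bockstein spectral
sequence for $t-1$ shows that the twisted homology vanishes over $\bF(t)$.
By a theorem of Alishahi and Lipshitz \cite{AL}, this happens only if $Y$
contains a non-separating sphere. But the double branched cover of a
non-split link contains none, because it is the connected sum of the covers
of the prime factors, and these are irreducible \cite{HN0}.
\end{proof}

Next we describe the component to be added.

\begin{lem}\label{lW}
There is a knot $W$ in an unknotted solid torus $T\subset S^3$ such that
\begin{enumerate}
\item[(a)] $W$ is unknotted in $S^3$,
\item[(b)] $T\setminus W$ is irreducible and $\partial T$ is incompressible
in it, and
\item[(c)] there is a ribbon concordance in $T\times[0,1]$ from a small
unknotted circle $O$ to $W$.
\end{enumerate}
\end{lem}

\begin{proof}
The Kinoshita--Terasaka knot is a symmetric union of the unknot, with one
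full twist on the axis \cite{KT,La}. This twist lies in a band of the
symmetric ribbon disc. Undoing it gives a ribbon disc for an unknot $W$.
Let $\eta$ be a small circle around the band, and let $T$ be its exterior.
The ribbon disc lies in $T$, which gives (c). The link $W\cup\eta$ is
non-split, since a twist along $\eta$ makes $W$ knotted. This gives (b).
\end{proof}

Given a non-split series, identify a thin neighbourhood $T_i$ of $C_i$ with
$T$ by an isotopy of $S^3$, and let $W_i\subset T_i$ correspond to $W$. Put
\[
L=K_N\cup W_1\cup\dots\cup W_m\,.
\]
The exterior of $L$ is glued from irreducible manifolds along incompressible
tori, so $L$ is non-split. We draw $L$ by inserting into $D_N$, at one end of
the $i$-th row, a box which contains the two strands and $W_i$. All boxes
carry the same unoriented tangle diagram, and $\kappa$ is its number of
crossings. We denote the resulting diagram also by $L$, and put the base
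point on $K_N$, away from the rows and boxes.

\begin{lem}\label{ltop}
$\tau(L)\ge2|N|$.
\end{lem}

\begin{proof}
Let $L_i$ be obtained from $L$ by replacing $W_i$ by a circle $O_i$ without
crossings. The concordance of lemma \ref{lW} and its reverse, given by movies
in the $i$-th box, induce maps
\[
\Phi_i:\rKh(L_i)\to\rKh(L)\,,\qquad\Psi_i:\rKh(L)\to\rKh(L_i)\,.
\]
Put $\pi_i=\Phi_i\Psi_i$ and $\Pi=(1+\pi_1)\cdots(1+\pi_m)$. These maps
preserve the height.

\smallskip\noindent\emph{Step 1: $\Pi$ is not nilpotent.}
Let $X=X_1+\dots+X_m$, where $X_j$ belongs to $W_j$ (or to $O_j$). Let $\nu_i$
be the endomorphism of $\rKh(L_i)$ given by the death of $O_i$ followed by its
birth. On the tensor factor $\bF[x]/(x^2)$ of $O_i$ it sends $x$ to $1$ and $1$
to $0$. Hence $\nu_iX+X\nu_i=1$, and $h_i=\Phi_i\nu_i\Psi_i$ satisfies
$h_iX+Xh_i=\pi_i$. All $\pi_j$ commute with $X$. So for
\[
h=\sum_{i=1}^mh_i\,(1+\pi_{i+1})\cdots(1+\pi_m)
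\]
we obtain a telescoping sum
\[
hX+Xh=\sum_{i=1}^m\pi_i\,(1+\pi_{i+1})\cdots(1+\pi_m)=1+\Pi\,.
\]
By lemma \ref{lHF}, $1+\Pi$ is not invertible, and so $\Pi$ is not nilpotent.

\smallskip\noindent\emph{Step 2: $\Pi$ is nilpotent in heights below $2|N|$.}
Select $2N_i$ crossings in the $i$-th row, for each $i$. Let $\mathcal A$ be
the subcomplex of the reduced complex of $L$ in which all selected crossings
are $1$-smoothed, and let $\mathcal B$ be the quotient. As $\mathcal A$ lies
in heights at least $2|N|$, the map $\rKh(L)\to H(\mathcal B)$ is injective
in smaller heights. Filter $\mathcal B$ by the number of $1$-smoothed selected
crossings. The associated graded complex is the sum of the (shifted)
complexes of the diagrams $L'$ obtained by smoothing all selected crossings,
at least one of them by the $0$-smoothing. By locality, the chain maps
defining the $\pi_i$ preserve $\mathcal A$ and the filtration, and act on the
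complex of $L'$ by the same movies. It thus suffices to show that $\Pi=0$ on
each $\rKh(L')$.

Let the $i$-th row contain a $0$-smoothing. Then the two strands passing
through $C_i$ are joined inside this row by a cap, and $C_i$ bounds a disc
which passes around the cap. So $T_i$ lies in a ball disjoint from
$L'\setminus W_i$. Move this ball away from the rest of the diagram. By
isotopy invariance, the action of $\pi_i$ on $\Kh(L')$ is conjugate to
\[
\mathrm{id}\otimes\bigl(\Kh(R)\circ\Kh(\bar R)\bigr)\quad\text{on}\quad
\Kh(L'\setminus W_i)\otimes\Kh(W)\,,
\]
where $R$ is a ribbon concordance from $O$ to $W$. Both these knots are
trivial, so $\Kh(O)$ and $\Kh(W)$ have the same dimension, and \eqref{rib}
implies $\Kh(R)\circ\Kh(\bar R)=\mathrm{id}$. Hence the factor $1+\pi_i$ of
$\Pi$ vanishes on $\Kh(L')$, and therefore on $\rKh(L')$.

\smallskip
The two steps show that $\rKh(L)$, and with it $\Kh(L)$, is non-zero in some
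height at least $2|N|$.
\end{proof}

\begin{proof}[Proof of proposition \ref{pcr}]
Smooth the $m\kappa$ crossings in the boxes. By lemma \ref{ltop} and
\eqref{skein}, one of the resulting diagrams $D'$ has
$\tau(D')\ge2|N|-m\kappa$. Apart from circles without crossings, each box of
$D'$ contains either two strands running through, or two caps. If the $i$-th
box contains caps, the $i$-th row can be undone by removing positive kinks.
Then
\[
\tau(D')\le c(D)+2|N|-2N_i<2|N|-m\kappa\,,
\]
a contradiction. So $D'$ is $D_N$ with some circles added. Thus
$\tau(D_N)\ge2|N|-m\kappa$, and we apply \eqref{tau}.
\end{proof}

\begin{proof}[Proof of theorem \ref{tc}]
We may assume $g\ge1$. Removing nugatory crossings creates no negative ones.
So by lemmas \ref{lfin} and \ref{ltail} our knots lie in finitely many tails
to which proposition \ref{pcr} applies. On each of them
$c(D_N)\le c(K_N)+c(D)+m\kappa+k$.
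\end{proof}

\begin{proof}[Proof of corollary \ref{cBM}]
For winding number two see \cite{BM}. For winding number zero, the knots
$K_n$ with $n\ge1$ form a series with one mark, possibly after mirroring, and
so do those with $n\le-1$. These series are non-split because the wrapping
number is not zero. Now use proposition \ref{pcr}.
\end{proof}

We shall use the estimate in the following form.

\begin{corr}\label{ccount}
A series of rank at most $r$ contains $O(n^{r-1})$ knots of crossing
number~$n$.
\end{corr}

\begin{proof}
By lemma \ref{ltail} it suffices to consider a tail to which proposition
\ref{pcr} applies. There $c(K_N)=n$ implies
$n-c(D)\le2|N|\le n+m\kappa+k$. This leaves boundedly many values of $|N|$,
and for each of them $O(n^{r-1})$ choices of the block sums.
\end{proof}

\section{The genus\label{Sgen}}

From \eqref{ben} and \eqref{edges} one obtains the bound $6(g+k)-3$ for the
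rank. To remove $k$ from it, we must move the twisting onto a Seifert surface
of minimal genus. We use the following fact, which Hatcher \cite{Ha}
establishes in proving his theorem on boundary slopes. The classes in it are
given by the branched surfaces of Floyd and Oertel \cite{FO}.

\begin{theo}[Hatcher]\label{tH}
Let $M$ be a compact, orientable, irreducible 3-manifold whose boundary
consists of incompressible tori. Its two-sided, incompressible,
$\partial$-incompressible surfaces can be divided into finitely many classes,
and their boundary circles can be oriented, so that
\begin{enumerate}
\item[(a)] the circles of one surface on one torus are coherently oriented,
and
\item[(b)] for any two surfaces $S,S'$ of the same class, the algebraic
intersection number $\partial S\cdot\partial S'$ on $\partial M$ is zero.
\end{enumerate}
\end{theo}

(These orientations need not be induced by orientations of the surfaces.)

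\begin{lem}\label{ldisj}
For every non-split series there is a number $b$ such that, if all
$N_i\ge b$, then $K_N$ has a minimal genus Seifert surface disjoint from $C$.
\end{lem}

\begin{proof}
Let $m\ge1$, let $M$ be the exterior of $K\cup C$, and let $\mu_i,\lambda_i$
be the standard meridian and longitude of $C_i$. Identify the exterior of
$K_N\cup C$ with $M$ by untwisting. The meridian of $C_i$ in $K_N\cup C$
becomes $\mu_i+\epsilon N_i\lambda_i$, with a sign $\epsilon$ independent of
$i$. The Seifert longitude of $K_N$ becomes the Seifert longitude $\lambda_0$
of $K$, because $K$ has zero linking number with each $C_i$.

Choose a minimal genus Seifert surface $F$ of $K_N$ which meets $C$
transversely in as few points as possible, and put $S_N=F\cap M$. This surface
is incompressible. Indeed, the boundary of a compressing disc would bound a
disc in $F$ meeting $C$, and exchanging the two discs would reduce $F\cap C$.
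A connected, two-sided, incompressible surface in $M$ with essential boundary
circles is $\partial$-incompressible unless it is a boundary parallel annulus.
Since $S_N$ has just one circle on the torus around $K$, it is therefore
$\partial$-incompressible. With the orientations of theorem \ref{tH},
\[
[\partial S_N]=\pm\lambda_0+\sum_{i=1}^mr_i(N)\,(\mu_i+\epsilon N_i\lambda_i)\,,
\qquad|r_i(N)|=|F\cap C_i|\,.
\]

If the lemma fails, there is a sequence of vectors $N$ with
$\min_iN_i\to\infty$, for each of which some $r_i(N)\ne0$. Pass to a
subsequence on which the class of $S_N$, and the sign ($+$, $-$ or $0$) of
each $r_i(N)$, are constant. Choose in it $N$ and $N'$ with $N_i'>N_i$ for all
$i$. Then
\[
\partial S_N\cdot\partial S_{N'}=\pm\sum_{i=1}^m
r_i(N)\,r_i(N')\,(N_i'-N_i)\ne0\,,
\]
which contradicts theorem \ref{tH}.
\end{proof}

The arc count in the next proof is the one used by Howards and Luecke
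\cite{HL} and by Kalfagianni and Lin \cite{KL} in the study of knot adjacency.

\begin{prop}\label{prank}
Let $\cS$ be a non-split series and $b$ as in lemma \ref{ldisj}. If the
$b$-tail of $\cS$ contains a knot of genus $g\ge1$, then $\cS$ has rank at
most $6g-3$.
\end{prop}

\begin{proof}
Let $K_N$ be this knot, and $F$ a Seifert surface of genus $g$ disjoint from
$C$ and transverse to the $\Delta_i$. Then $F\cap\Delta_i$ consists of circles
and one arc $\alpha_i$, which joins the two points of $K_N\cap\Delta_i$.
Shrink $\Delta_i$ to a thin neighbourhood of $\alpha_i$ in it. This moves $C_i$
by an isotopy in the complement of the other components, and afterwards
$F\cap\Delta_i=\alpha_i$. So every knot $K_{N'}$ of the series bounds the
surface obtained from $F$ by putting $N_i'-N_i$ full twists into the band with
co-core $\alpha_i$, for each $i$.

No $\alpha_i$ cuts a disc off $F$. Otherwise take an innermost such disc.
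Pushing $\Delta_i$ around it gives a disc bounded by $C_i$ which misses the
rest of $K_N\cup C$, and $\cS$ would be split. The $\alpha_i$ are thus disjoint
essential arcs, and they fall into at most $6g-3$ parallelism classes. Two
parallel arcs are the ends of a rectangle in $F$, along which a full twist can
be slid from one to the other. Hence the classes can be taken as blocks.
\end{proof}

\begin{proof}[Proof of theorem \ref{tk}]
By lemmas \ref{lfin} and \ref{ltail}, the genus $g$ knots in $\cP_k$ lie in
finitely many tails of non-split series, with $b$ as in lemma \ref{ldisj}.
Discard the tails which contain no knot of genus $g$. The remaining series
have rank at most $6g-3$, and corollary \ref{ccount} gives the first claim.
The second follows from it, because $g(K)\le g_4(K)+k\le u(K)+k$ by
\eqref{ben}.
\end{proof}

\section{Almost positive diagrams\label{Sap}}

Let $D$ be a knot diagram whose only negative crossing $p$ joins the Seifert
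circles $s_1$ and $s_2$. It is of \emph{type II} if another crossing $q$ joins
$s_1$ and $s_2$, and of \emph{type I} otherwise. Stoimenow \cite{var} proved
that the genus of the knot is $g(D)$ for type I and $g(D)-1$ for type II
(see also \cite[\S3]{Ta}).

Call a series \emph{prepared} if each marked crossing is the middle one in a
row of three positive crossings. Distinguishing $N_i=0$ from $N_i\ge1$ divides
any series into finitely many prepared ones, and subseries of prepared series
are prepared. In a prepared series with one negative crossing no marked
crossing is attached to $s_1$ or $s_2$. So the type is constant, and all knots
of the series have the same genus.

\begin{prop}\label{pap}
Consider a prepared series of reduced diagrams with exactly one negative
crossing, whose knots have genus $g\ge2$. Then either its rank is at most
$6g-4$, or one of its tails consists of positive knots.
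\end{prop}

\begin{proof}
We first build a Seifert surface $F$ of genus $g$ for $D$ from discs and
bands. A Seifert circle with an empty side, when it is to be spanned by a
disc, is spanned by that side. For type I we use Seifert's algorithm.

For type II, smooth all crossings except $p$ and $q$. In place of $s_1$ and
$s_2$ we get two simple closed curves $\gamma_+$ and $\gamma_-$ which cross at
$p$ and $q$. Since these crossings have opposite signs, one curve, say
$\gamma_+$, passes over the other at both. The two curves cut $S^2$ into four
bigons, which contain the other Seifert circles and crossings. Regard $S^3$ as
the suspension of $S^2$, with vertical coordinate $z\in[-1,1]$. Span
$\gamma_\pm$ by its cone to the pole $z=\pm1$, and span the other Seifert
circles by disjoint discs over their bigons. Attach a half-twisted band at
every crossing other than $p$ and $q$. We have used $s(D)$ discs and $c(D)-2$
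bands, so $F$ has genus $g(D)-1=g$.

In both cases let $G\subset F$ be the graph with a vertex in each disc and an
edge along each band. The knots $K_N$ bound the surfaces obtained by twisting
the marked bands of $F$. As $D$ is reduced, only the vertices of $\gamma_\pm$
can have valence one. If one of them does, we retract its disc and band. This
removes $p$ from the diagram, and so all $K_N$ are positive.

Otherwise we can form $\bar G$. Twists can be slid along its edges, so the
marks on one edge form a block. By \eqref{edges} the rank is at most $6g-4$,
unless $\bar G$ is trivalent and all its edges carry marks. Assume from now on
that this is so.

We claim that $G$ can be isotoped into a 2-sphere. A Seifert circle with at
most three crossings is non-separating by \eqref{side}. For type I this
applies to all circles, and $G$ lies in the projection sphere. For type II it
applies to all circles except $s_1$ and $s_2$. The part of $G$ over one bigon
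is then a plane graph in that bigon, whose loose ends on $\gamma_\pm$ are
joined vertically to the pole $z=\pm1$. After a small isotopy, this plane
graph lies in a rectangle $[0,1]\times[-1,1]$ in the interior of the bigon,
with coordinates $(x,y)$, and the two kinds of loose ends lie on the sides
$y=\pm1$. So this part of $G$ lies on the sheet $[0,1]\times Z$, where $Z$ is
the polygonal path through
\[
(y,z)=(-1,-1),\ (-1,0),\ (1,0),\ (1,1)\,.
\]
Straightening $Z$ to the segment $y=0$ moves it into the suspension of an arc,
by an isotopy over the bigon which fixes the poles. The four arcs so obtained
are disjoint, and hence lie on a simple closed curve in $S^2$. The suspension
of this curve is the required sphere.

A circle through three given points on a sphere is unique up to isotopy fixing
the points. Therefore, near each vertex of the trivalent graph $\bar G$, we can
turn $F$ into the sphere containing $G$, while keeping $G$ fixed. Then $F$
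consists of flat discs joined by bands along the edges of a plane graph, each
band having some number of half twists. The two sides of a band are oppositely
oriented, so the sign of their crossings is determined by the handedness of
the twists. Passing to $K_N$ adds at least $2\min_iN_i$ half twists of the
positive kind to every band. If all $N_i$ are large, we have obtained a
positive diagram of $K_N$.
\end{proof}

\begin{proof}[Proof of theorem \ref{ta}, upper bound]
An almost positive knot has a reduced diagram with exactly one negative
crossing. By lemma \ref{lfin}, the knots to be counted lie in finitely many
series as in proposition \ref{pap}. By this proposition and lemma \ref{ltail},
they lie in finitely many series of rank at most $6g-4$. Now apply corollary
\ref{ccount}.
\end{proof}

\section{The Jones polynomial and the lower bound\label{SJ}}

It can be hard to show that a given knot with one negative crossing is not
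positive. We avoid this by constructing more non-alternating knots in $\cP_1$
than there can be in $\cP_0$. The scarcity of non-special diagrams, on which
the following lemma rests, is known from \cite{SV,book}.

\begin{lem}\label{lna}
For $g\ge2$ there are $O(n^{6g-5})$ non-alternating positive knots of genus $g$
with $c(K)\le n$.
\end{lem}

\begin{proof}
A positive diagram of such a knot has genus $g$ by \eqref{ben}. It is not
special, since special positive diagrams alternate. By lemma \ref{lfin} and
corollary \ref{ccount}, it suffices to show that a series of reduced,
non-special diagrams of genus $g$ has rank at most $6g-5$.

Let $G$ be the Seifert graph, and again take the edges of $\bar G$ as blocks.
A separating circle $s$ carries at least two crossings on each side, by
\eqref{side}. If it has valence at least five, we are done by \eqref{edges}.
Otherwise it carries exactly two on each side, and $\bar G$ has at most $6g-4$
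edges. On one of the sides the two crossings lie on different edges of
$\bar G$, as else $\bar G$ would consist of two loops and $g$ would be $1$. The
tangle on this side is attached to $s$ by these two bands only. A full rotation
of it transfers a full twist from one band to the other. So the two edges can
be united into one block.
\end{proof}

Fix $g\ge2$. Place vertices $0,1,\dots,2g$ in this order on the equator of
$S^2$. Triangulate the northern hemisphere by the diagonals from $0$, and the
southern one by the diagonals from $1$. The resulting simple graph $\Theta$
consists of the edge $01$, the path $2,3,\dots,2g$, and all edges between
$\{0,1\}$ and this path. Let $\Gamma$ be the dual trivalent graph and $E$ the
set of its $6g-3$ edges. Let $e\in E$ be dual to $01$, and put
$E'=E\setminus\{e\}$.

Replace the vertices of $\Gamma$ by discs, and each edge $f$ by a band with
$a_f$ half twists. We take $a_f$ odd if $f$ crosses the equator and even
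otherwise. The surface is orientable, with the northern and southern discs
facing opposite ways. Its boundary is connected: this depends only on the
parities, and for $a_f\in\{0,1\}$ the boundary is the $(2,2g+1)$-torus knot.
We choose the handedness so that $a_f>0$ gives positive crossings, and set
\[
a_e=-1\,,\qquad a_f\ge3\quad(f\in E')\,.
\]
The boundary is a knot $K_a\in\cP_1$.

The surface has genus $g$. Its symmetrized Seifert form takes the value
$\pm\sum_fa_fx_f^2$ on a cycle $\sum_fx_ff$ of $\Gamma$. If $f_1,f_2$ are the
other two edges at one end of $e$, then $x_e^2\le2x_{f_1}^2+2x_{f_2}^2$.
So the form is definite, the signature of $K_a$ is $\pm2g$, and $g(K_a)=g$.

For $I\subset E$ write $a(I)=\sum_{f\in I}a_f$, and let $b_1(I)$ be the first
Betti number of the subgraph with edges $I$. The flow polynomial of this
subgraph is
\[
\phi_I=\sum_{J\subset I}(-1)^{|I\setminus J|}Q^{b_1(J)}\,,
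\]
and we evaluate it at $Q=t+2+t^{-1}$. The Jones polynomial of $K_a$ is given by
\begin{equation}\label{jones}
Q^g\,V_{K_a}(t)=\sum_{I\subset E}(-t)^{a(I)}\phi_I
=\sum_{I\subset E'}(-t)^{a(I)}P_I\,,\qquad
P_I=\phi_I-t^{-1}\phi_{I\cup\{e\}}\,.
\end{equation}
This is a known type of expansion (compare \cite{JZ}). To check it, put
$t=A^{-4}$ and $\delta=-A^2-A^{-2}$, so that $\delta^2=Q$. In the Kauffman
bracket, normalized by the writhe, the band $f$ equals $(-t)^{a_f}$ times the
flat band plus $\bigl(1-(-t)^{a_f}\bigr)\delta^{-1}$ times the cut band. The
state whose set of flat bands is $J$ has $4g-2-|J|+2b_1(J)$ circles. Summing
over $J$ gives \eqref{jones}.

Choose $d$ so that all exponents in all $P_I$ lie in $[-d,d]$. Call $a$
\emph{generic} if $|a(I)-a(J)|>2d$ for all distinct $I,J\subset E'$. In this
case different summands of the last sum in \eqref{jones} have no exponent in
common.

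\begin{lem}\label{lJ}
For generic $a$ the knot $K_a$ is non-alternating. The number of generic $a$
giving the same knot is bounded in terms of $g$.
\end{lem}

\begin{proof}
The flow polynomial of a connected plane graph is the chromatic polynomial of
its dual, divided by $Q$. Colouring $\Theta$, and $\Theta$ with the edge $01$
contracted, we find
\[
\phi_E=(Q-1)(Q-2)(Q-3)^{2g-2}\,,\qquad\phi_{E'}=(Q-1)(Q-2)^{2g-2}\,.
\]
Hence
\[
P_{E'}=(Q-1)(Q-2)\,\bigl[(t+t^{-1})^{2g-3}-t^{-1}(t-1+t^{-1})^{2g-2}\bigr]\,.
\]
In the square bracket the terms of degree $2g-3$ cancel, and the leading term
is $(2g-2)t^{2g-4}$. The summand $I=E'$ supplies the highest exponent in
\eqref{jones}. So $V_{K_a}$ has leading coefficient $\pm(2g-2)$, whereas that
of an alternating knot is $\pm1$ \cite{Th}.

Each $\phi_I$ is invariant under $t\mapsto t^{-1}$, so $P_I=0$ implies
$\phi_{I\cup\{e\}}=0$. But $\phi_{E\setminus\{f\}}\ne0$ for every $f$, since
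contracting an edge of the simple graph $\Theta$ creates no loop. Thus
$P_I\ne0$ for $I=E'$ and for all $I=E'\setminus\{f\}$. For these $I$, the
number $a(I)$ is within distance $d$ of an exponent of $Q^gV_{K_a}$, and this
polynomial has at most $2^{6g-4}(2d+1)$ terms. So the knot leaves only
boundedly many possibilities for each $a_f=a(E')-a(E'\setminus\{f\})$.
\end{proof}

\begin{proof}[Proof of theorem \ref{ta}, lower bound]
The vector $a$ has $6g-4$ free entries of prescribed parities, and the
non-generic vectors lie on finitely many hyperplanes. So for large $n$ the
number of generic $a$ with $a(E')<n$ is at least a positive multiple of
$n^{6g-4}$. By lemma \ref{lJ}, the same is true of the number of
non-alternating knots $K\in\cP_1$ with $g(K)=g$ and $c(K)\le n$. By lemma
\ref{lna} only $O(n^{6g-5})$ of them are positive, and the others are almost
positive.
\end{proof}

\section{A conjecture}

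The bound on the number of negative crossings served two purposes. It bounded
the genus of the diagram, and it forced all long rows to have the same sign.
The second property is essential to the argument in \S\ref{Scr}. For example,
twisting two rows equally in opposite directions produces infinitely many
Kanenobu knots with the same Khovanov homology \cite{Wat}. Still, we expect
that the count itself does not depend on the signs.

\begin{conj}
The number of knots of crossing number $n$ which have a diagram of genus
$g\ge1$ is $O(n^{6g-4})$.
\end{conj}

\begin{thebibliography}{99}\small
\bibitem{AL} A.~Alishahi and R.~Lipshitz, \emph{Bordered Floer homology and
incompressible surfaces}, Ann. Inst. Fourier 69 (2019).
\bibitem{BM} K.~L.~Baker and K.~Motegi, \emph{The stable crossing number of a
twist family of knots and the satellite crossing number conjecture},
arXiv:2404.05308.
\bibitem{BHL} J.~A.~Baldwin, M.~Hedden and A.~Lobb, \emph{On the functoriality
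of Khovanov--Floer theories}, Adv. Math. 345 (2019).
\bibitem{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and
cobordisms}, Geom. Topol. 9 (2005).
\bibitem{FO} W.~Floyd and U.~Oertel, \emph{Incompressible surfaces via
branched surfaces}, Topology 23 (1984).
\bibitem{Ha} A.~Hatcher, \emph{On the boundary curves of incompressible
surfaces}, Pacific J. Math. 99 (1982).
\bibitem{HN0} M.~Hedden and Y.~Ni, \emph{Manifolds with small Heegaard Floer
ranks}, Geom. Topol. 14 (2010).
\bibitem{HN} M.~Hedden and Y.~Ni, \emph{Khovanov module and the detection of
unlinks}, Geom. Topol. 17 (2013).
\bibitem{HL} H.~Howards and J.~Luecke, \emph{Strongly $n$-trivial knots},
Bull. London Math. Soc. 34 (2002).
\bibitem{Ja} M.~Jacobsson, \emph{An invariant of link cobordisms from Khovanov
homology}, Algebr. Geom. Topol. 4 (2004).
\bibitem{JZ} X.~Jin and F.~Zhang, \emph{The Kauffman brackets for equivalence
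classes of links}, Adv. Appl. Math. 34 (2005).
\bibitem{KL} E.~Kalfagianni and X.-S.~Lin, \emph{Knot adjacency, genus and
essential tori}, Pacific J. Math. 228 (2006).
\bibitem{KT} S.~Kinoshita and H.~Terasaka, \emph{On unions of knots}, Osaka
Math. J. 9 (1957).
\bibitem{KLMWZ} A.~Kotelskiy, T.~Lidman, A.~H.~Moore, L.~Watson and
C.~Zibrowius, \emph{Cosmetic operations and Khovanov multicurves},
arXiv:2109.14049.
\bibitem{La} C.~Lamm, \emph{Symmetric unions and ribbon knots}, Osaka J. Math.
37 (2000).
\bibitem{LZ} A.~S.~Levine and I.~Zemke, \emph{Khovanov homology and ribbon
concordances}, Bull. London Math. Soc. 51 (2019).
\bibitem{LS} R.~Lipshitz and S.~Sarkar, \emph{Khovanov homology detects split
links}, arXiv:1910.04246.
\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology
of branched double-covers}, Adv. Math. 194 (2005).
\bibitem{Ru} L.~Rudolph, \emph{Positive links are strongly quasipositive},
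Geom. Topol. Monogr. 2 (1999).
\bibitem{Sh} A.~Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math.
225 (2014).
\bibitem{apos} A.~Stoimenow, \emph{Gauss sums on almost positive knots},
arXiv:math/9803073.
\bibitem{gen1} A.~Stoimenow, \emph{Knots of genus one or on the number of
alternating knots of given genus}, Proc. Amer. Math. Soc. 129 (2001).
\bibitem{cross} A.~Stoimenow, \emph{On the crossing number of positive knots
and braids and braid index criteria of Jones and Morton--Williams--Franks},
Trans. Amer. Math. Soc. 354 (2002).
\bibitem{var} A.~Stoimenow, \emph{On polynomials and surfaces of variously
positive links}, J. Eur. Math. Soc. 7 (2005).
\bibitem{gen2} A.~Stoimenow, \emph{Knots of genus two}, arXiv:math/0303012.
\bibitem{book} A.~Stoimenow, \emph{Diagram genus, generators and
applications}, arXiv:1101.3390.
\bibitem{SV} A.~Stoimenow and A.~Vdovina, \emph{Counting alternating knots by
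genus}, Math. Ann. 333 (2005).
\bibitem{Ta} K.~Tagami, \emph{The Rasmussen invariant, four-genus and
three-genus of an almost positive knot are equal}, arXiv:1411.2209.
\bibitem{Th} M.~B.~Thistlethwaite, \emph{A spanning tree expansion of the Jones
polynomial}, Topology 26 (1987).
\bibitem{Wang} J.~Wang, \emph{The cosmetic crossing conjecture for split
links}, Geom. Topol. 26 (2022).
\bibitem{Wat} L.~Watson, \emph{Knots with identical Khovanov homology},
Algebr. Geom. Topol. 7 (2007).
\end{thebibliography}

\end{document}
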